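# $C_p$-equivariant stable stems in all weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every odd prime $p$, we determine the spoke-graded $C_p$-equivariant stable homotopy groups of spheres $\pi^{C_p}_{i,j}$ in all weights $j\in\mathbb Z$ and all stems $i<2p^2(p-1)$. The answer is a closed formula in terms of the classical stem $\pi^{cl}_{i-j}$, with all additive extensions resolved. For $p=3$, this enlarges the range $i\le 25$, $|j|\le 16$ of Hou and Zhang to $i\le 35$ and arbitrary $j$.

## 1. Introduction

Equivariant stable stems are best understood for the group $C_2$, through the work of Araki–Iriye [AI82] and Guillou–Isaksen [GI24]. For groups of odd prime order, Szymik [Szy07] computed some low stems. Hou and Zhang [HZ25] determined the $C_3$-equivariant groups in stems at most 25 and weights between $-16$ and $16$, and in all weights for stems at most 11. More recently, Huang [Hua26] computed the $K(1)$-local analogue in all degrees at every odd prime.

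In this paper we remove the restriction on the weight, treat all odd primes, and enlarge the range of stems. Let $\lambda$ be the representation of $C_p$ given by rotation through $2\pi/p$. Let $S^{\mathsf Y}$ be the spoke sphere of [HSW23], the cofiber of $C_{p+}\to S^0$.

**Definition 1.1** ([HZ25]). The group $\pi^{C_p}_{i,j}$ of stem $i$ and weight $j$ is $[S^{i-j+k\lambda},S^0]^{C_p}$ if $j=2k$, and $[S^{i-j+k\lambda}\wedge S^{\mathsf Y},S^0]^{C_p}$ if $j=2k+1$.

Throughout, $p$ is odd, $q=2p-2$, $c=i-j$, and $\nu$ is the $p$-adic valuation, with $\nu(0)=\infty$. Outside Section 6, everything is $p$-completed. The answer has three ingredients.

First, put $n=\lfloor (i+1)/q\rfloor$ and define a group $V_{i,j}$ as follows.

* If $c$ is even and $i=0$, then $V_{i,j}=\mathbb Z_p$.
* If $c$ is even and $i>0$, then $V_{i,j}=\mathbb Z/p^{\max(0,\ \min(n,\nu(c+2))-\epsilon)}$. Here $\epsilon=0,1,2$ according as $n<p$, $p\le n<p^2-1$, or $n\ge p^2-1$.
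* If $c$ is odd and $i+1\ne nq$, then $V_{i,j}=\mathbb Z/p^{1+\min(n,\nu(c+1))}$.
* If $c$ is odd and $i+1=nq$, then $V_{i,j}=\mathbb Z/p^{a}\oplus\mathbb Z/p^{b-a}$, where $a=\min(\nu(j),\nu(n)+1)$ and $b=\nu(n)+1+\min(n,\nu(c+1)+1)$.

Second, recall that $|\alpha_r|=rq-1$ and $|\beta_r|=(rp+r-1)q-2$. Let
$$\mathcal B=\{\beta_1^a\beta_r: a\ge0,\ r\ge1,\ a+r\le p-1\},\qquad \Theta=\mathcal B\cup\alpha_1\mathcal B\cup\{\beta_1^p\}.$$
Let $\kappa_{i,j}$ be the number of $\theta\in\Theta$ for which some row of Table 1 applies and $0\le i-|\theta|<\Lambda$.

| $\theta$ | condition on $d=c-\lvert\theta\rvert$ | $\Lambda$ |
|---|---|---|
| in $\mathcal B$ | $d\not\equiv-1,-2 \pmod{2p}$ | $q$ |
| in $\alpha_1\mathcal B$ | $d\equiv0,1\pmod{2p}$ | $(p-1)q$ |
| $\beta_r$ | $d\equiv-2\pmod{2p}$ and $d\not\equiv 2rp+q\pmod{2p^2}$ | $(p+1)q+1$ |
| $\beta_r$ | $d\equiv 2rp+q\pmod{2p^2}$ | $\infty$ |
| $\beta_r$, $r\ge2$ | $d\equiv 2rp-1\pmod{2p^2}$ | $\infty$ |
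| $\beta_1^p$ | $d\not\equiv-1,-2\pmod{2p}$ and $d\not\equiv q-1\pmod{2p^2}$ | $\infty$ |

*Table 1.*

Third, put $\mu(pq-2)=|\beta_1^p|$ and $\mu(rq-1)=|\beta_r|$ for $1\le r\le p-1$, with the exception that $\mu(7)=23$ when $p=3$. On all other integers put $\mu=\infty$.

**Theorem 1.2.** Let $p$ be an odd prime, $0\le i<p^2q$ and $j\in\mathbb Z$. Then
$$\pi^{C_p}_{i,j}\cong F\oplus V\oplus(\mathbb Z/p)^{\kappa_{i,j}-\chi},$$
where

1. $F=\pi^{cl}_{c}$ if $i\le\mu(c)$, and $F=0$ otherwise;
2. $\chi=1$ if $i\ge\mu(c+1)$, and $\chi=0$ otherwise;
3. $V=V_{i,j}$ if $c\ne-1$. If $c=-1$, then $V=\mathbb Z/p^{\nu(j)}$ when $q\mid j$, and $V=0$ otherwise.

For $i<0$ one has $\pi^{C_p}_{i,j}\cong\pi^{cl}_c$, as in [HZ25]. Section 7 spells out the case $p=3$.

### 1.1. Strategy

Following [HZ25], we use isotropy separation to reduce the problem to Mahowald invariants and the homotopy of the stunted lens spectra $L_n=(BC_p)_n^\infty$. The main work is the following computation.

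**Theorem 1.3.** For $0\le i<p^2q$ and all $j$, we have $\pi_{c}L_{-j}\cong V_{i,j}\oplus(\mathbb Z/p)^{\kappa_{i,j}}$.

We separate the image of $J$ from its cokernel. The first part is computed with Adams operations; compare Thompson [Tho90] and Huang [Hua26]. For the second part we use the Atiyah–Hirzebruch spectral sequence. Its short differentials are classical. We obtain the long ones from explicit cochains in $BP$-homology, which show how they depend on the weight.

A $BP$-based algebraic Atiyah–Hirzebruch spectral sequence was used at $p=3$ by Behrens [Beh06]. The exchange of $v_1$ for $v_2$ in (4.1) is the mechanism behind the known Mahowald invariants of the $\alpha$-family [MR93, Sad92].

**Remark 1.4.** The range of [HZ25] is limited by two undecided differentials at $p=3$, namely $d_{17}(\beta_1[4])=\beta_2[-13]$ and $d_{17}(\beta_1[22])=\beta_2[5]$. Proposition 4.4 shows that both occur. It also confirms the $d_{17}$-differentials on $\beta_1[16]$ and $\beta_1[34]$ proposed heuristically in [HZ25, §4.3], and shows that those proposed on $\beta_1[10]$ and $\beta_1[28]$ vanish. This does not affect stems $i\le25$. Proposition 4.3(3) generalizes the $d_{24}$-differentials of [HZ25].

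### 1.2. Applications and future work

Corollary 5.4 lists all even weights in which a given element of $\Theta$ underlies an equivariant map. Our range ends at the stem $p^2q$ of $\beta_1^{p-2}\beta_2$. We do not treat higher stems or the multiplicative structure.

### 1.3. Organization

Section 2 contains the non-equivariant background, and Section 3 the equivariant reduction. We prove Theorem 1.3 in Section 4 and Theorem 1.2 in Section 5. Section 6 records the answer away from $p$, and Section 7 tabulates the case $p=3$.

## 2. Non-equivariant background

Congruences are modulo $p$ unless stated otherwise. We write $\doteq$ for equality up to a unit and $\iota$ for the inclusion of a bottom cell. In an Atiyah–Hirzebruch spectral sequence, $\theta[e]$ denotes the class $\theta$ on the cell $e$.

### 2.1. The classical stable stems

Let $\ell$ be the connective Adams summand. Let $\mathrm J$ be the fiber of the map $\vartheta:\ell\to\Sigma^q\ell$ with $v_1\vartheta=\psi^{1+p}-1$. Let $\mathrm C$ be the fiber of $S^0\to\mathrm J$, and write $\partial:\mathrm J_{*+1}X\to\mathrm C_*X$ for the boundary map. We use the following known results.

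**Theorem 2.1.**

1. The nonzero homotopy groups of $\mathrm J$ are $\pi_0=\mathbb Z_p$ and $\pi_{nq-1}=\mathbb Z/p^{\nu(n)+1}$ for $n\geq 1$. We have $\pi_*^{cl}=\pi_*\mathrm J\oplus\pi_*\mathrm C$, and the map of spaces $\Omega_0^\infty S^0\to\Omega^\infty_0\mathrm J$ has a section.
2. In stems below $p^2q$, $\pi_*\mathrm C$ is an $\mathbb F_p$-vector space with basis $\Theta$.
3. The Adams–Novikov $E_2$-page of $S^0$ lies in internal degrees divisible by $q$. In stems below $p^2q$, its part of filtration at least $2p-1$ has $\mathbb F_p$-basis $\alpha_1\beta_1^{p-1}$, $\beta_1^p$, $\alpha_1\beta_1^p$.

*Proof.* See [Rav86, §1.5 and §4.4], and [May77, VIII.4] for the section. ∎

The element $\theta=\alpha_1^\varepsilon\beta_1^a\beta_r\in\Theta$ has stem $w(\theta)q-s(\theta)$, where
$$s(\theta)=2a+2+\varepsilon,\qquad w(\theta)=ap+r(p+1)-1+\varepsilon. \tag{2.1}$$
Thus $2\le s(\theta)\le 2p$. The elements of $\Theta$ have distinct stems, the largest being $|\beta_1^p|=(p^2-1)q-2$.

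**Lemma 2.2.** Let $X$ be a finite spectrum with cells in dimensions from $a$ to $b$. If $n-b>b-a+1$, then $\pi_nX\to\mathrm J_nX$ is onto.

*Proof.* By the Freudenthal theorem, $\Sigma^nDX$ is the suspension spectrum of a connected space. Apply the section in Theorem 2.1(1). ∎

**Lemma 2.3.** Let $Y$ have one cell in each dimension $0,q,\dots,(p-1)q$, with consecutive cells connected by $P^1$. Write $Y=Y'\cup_\phi e^{(p-1)q}$.

1. $\phi\alpha_1\doteq\beta_1\iota$ in $\pi_*Y'$.
2. If $x\in\mathcal B$ and $|\beta_1x|<p^2q$, then $\beta_1x\iota\neq0$ in $\mathrm C_*Y'$.
3. The group $\pi_{|\beta_1^p|}Y'$ has order $p$ and is generated by $\beta_1^p\iota$.

*Proof.* (1) The group $\pi_{pq-2}Y'$ is generated by $\beta_1\iota$. If $\phi\alpha_1$ vanished, we could attach one more cell to obtain a complex with $(P^1)^p\ne0$. This contradicts the Adem relations.

(2) Suppose that $\theta[bq]$ hits $\beta_1x[0]$. By (2.1), $s(\theta)=s(x)+1$, and then $b\equiv p-1\pmod{p+1}$. This is impossible for $1\le b\le p-2$.

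(3) The only classes in this degree are $\beta_1^p[0]$ and $\beta_{p-1}[q]$. The second supports a $d_q$. The first is nonzero in homotopy by (2) and Lemma 2.2. ∎

### 2.2. The stunted lens spectra

Let $g$ be a primitive root modulo $p$. The $g$-th power maps of $C_p$ and of $S^\lambda$ induce a self-map $\Psi$ of $L_n$. It acts on homology in dimensions $2m-1$ and $2m$ by $g^m$. Its eigenvalues give the standard splitting of $L_n$ into $p-1$ summands, compatible with the cell filtration (compare [Gon96]).

For $m\in\frac1{p-1}\mathbb Z\subset\mathbb Z_p$, let $e_m$ and $f_m$ be the cells of dimensions $mq-1$ and $mq$. Together they form a mod $p$ Moore spectrum. Every summand of $L_n$ has one of the forms
$$P_k=e_k\cup f_k\cup e_{k+1}\cup f_{k+1}\cup\cdots,\qquad Q_k=P_k/e_k .$$
There are collapse maps $P_k\to Q_k\to P_{k+1}$. We call the summand with $k\in\mathbb Z$ the *integral summand*.

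The operation $P^1$ connects $e_{m-1}$ to $e_m$ exactly when $m\not\equiv0$. It connects $f_{m-1}$ to $f_m$ exactly when $m\not\equiv1$.

**Lemma 2.4.**

1. In a subquotient whose cells lie among $e_k,\dots,f_{k+p-1}$, the $e$-cells form a subcomplex, with the $f$-cells as quotient.
2. If $k\equiv0$, then $\beta_1\iota=0$ in $\pi_*P_k$, and $\alpha_1[e_{k+p-1}]$ is represented by an element of $\pi_*Q_k$.
3. Let $x\in\mathcal B$. Then $x\iota$ is not divisible by $p$ in $\pi_*P_k$ if $k\not\equiv0$, nor in $\pi_*Q_k$ if $k\not\equiv1$.

*Proof.* Part (1) follows by induction on cells, since $\pi^{cl}_{bq-2}=0$ for $b<p$. For (2), apply Lemma 2.3(1) to the subcomplex of $e$-cells.

For (3), the attaching maps to lower cells give maps $P_k\to\Sigma^{(k-1)q}S/p$ and, using (1), $Q_k\to S^{(k-1)q+1}$. Up to units, they take $x\iota$ to $\alpha_1x\iota$ and $\alpha_1x$. Neither is divisible by $p$. ∎

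Since $p$ annihilates $S/p$, multiplication by $p$ on $P_{k-1}$ factors as the collapse map followed by a map
$$\eta:P_k\to P_{k-1}.$$
Such maps are standard in $v_1$-periodic calculations [Tho90].

Let $u$ be the complex orientation of $BP$, let $y=u^{p-1}$, and let $\langle p\rangle=[p](u)/u$. The duality $DL_n^{n'}\simeq\Sigma L_{-n'-1}^{-n-1}$ of [BMMS86, V.2] describes $N_k:=BP_*P_k$. It has generators $e_m=y^{-m}$ for $m\in k+\mathbb Z$, and relations
$$\langle p\rangle e_m=0,\qquad e_m=0\ \text{ for } m<k .$$
In particular $pe_m=-v_1e_{m-1}$ modulo lower cells. On the associated graded of the cell filtration, $\eta_*$ is therefore multiplication by $-v_1$ on $BP_*/p$. So $\eta_*$ is injective. The same statements hold for $\ell_*$.

### 2.3. The $\mathrm J$-homology

**Proposition 2.5.** Let $t=k+n$ with $n\ge0$ an integer.

1. $\mathrm J_{tq-1}P_k\cong\mathbb Z/p^{1+\min(n,\nu(t))}$.
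2. $\mathrm J_{tq-2}P_k\cong\mathrm J_{tq-2}Q_{k-1}\cong\mathbb Z/p^{\min(n,\nu(t))}$. In this degree the collapse maps are onto.
3. If $n\ge1$, then $\mathrm J_{tq-1}Q_k\cong\mathbb Z/p^a\oplus\mathbb Z/p^{b-a}$, where $a=\min(\nu(k),\nu(n)+1)$ and $b=\nu(n)+1+\min(n,\nu(t)+1)$.

Apart from $\mathrm J_{kq}Q_k=\mathbb Z_p\{\iota\}$, all other groups vanish.

*Proof.* The nonzero $\ell$-homology groups of $P_k$ are $\ell_{tq-1}P_k=\mathbb Z/p^{n+1}\{e_t\}$. Multiplication by $v_1$ identifies $\ell_{(t-1)q-1}P_k$ with $p\mathbb Z/p^{n+1}$. We have $[1+p](u)/u\equiv1$ modulo $\langle p\rangle$, so $\psi^{1+p}$ multiplies $u$ by $(1+p)^{-1}$. Hence $\vartheta:\mathbb Z/p^{n+1}\to p\mathbb Z/p^{n+1}$ is multiplication by
$$\tau_t=(1+p)^{t(p-1)}-1,\qquad \nu(\tau_t)=\nu(t)+1 .$$
This and the cofiber sequence $S^{(k-1)q}\to Q_{k-1}\to P_k$ give everything except (3).

Let $S^{mq-1}\to P_k$ have unit degree on $e_m$, with $k\le m<t$. Smashing with $\vartheta$ gives a square of spectra with homotopy concentrated in degrees congruent to $tq-1$ modulo $q\ge4$. By Postnikov truncation, $\mathrm J_{tq-1}$ of the cofiber is the middle homology of
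$$\mathbb Z_p\xrightarrow{(\tau_{t-m},\ p^{t-m})}\mathbb Z_p\oplus\mathbb Z/p^{n+1}\xrightarrow{(p^{t-m},\ -\tau_t)}p\mathbb Z/p^{n+1}. \tag{2.2}$$

Take $m=k$. If $\nu(t)<n$, the cycles are generated by $A=(1,p^n/\tau_t)$ and $B=(0,p^{n-\nu(t)})$. Since $\nu(\tau_t-\tau_n)=\nu(k)+1$, the relations in homology are
$$p^{\nu(t)+1}B=0,\qquad p^{\nu(n)+1}A\doteq p^{\nu(k)}B .$$
This gives (3), because $\nu(t)\ge\min(\nu(k),\nu(n))$.

If $\nu(t)\ge n$, then $\nu(k)=\nu(n)$. The cycles are generated by $A=(p,0)$ and $B=(0,1)$, and the relations are
$$p^{n+1}B=0,\qquad p^{\nu(n)}A\doteq p^nB. \tag{2.3}$$
This again gives (3). ∎

**Lemma 2.6.** The map $\pi_{tq-1}X\to\mathrm J_{tq-1}X$ is onto for $X=P_k$. It is onto for $X=Q_k$ if $t\not\equiv0$.

*Proof.* Put $n=t-k$ and $v=\min(n,\nu(t))$. Since $p^v\mid t$, the top cell of the complex with cells $e_{t-v},\dots,e_t$ splits off [BMMS86, V.2.6, V.2.9]. So a generator of $\ell_{tq-1}P_{t-v}=\mathbb Z/p^{v+1}$ is spherical. Its image under $\eta^{n-v}$ generates $\mathrm J_{tq-1}P_k$.

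For $Q_k$ we may assume $n\ge p$, since otherwise $\mathrm C_{tq-2}Q_k=0$. If $t\not\equiv0$, then $\mathrm J_{tq-1}P_{k+1}$ is generated by $v_1^{n-1}e_{k+1}$, which comes from the bottom Moore spectrum. As $\pi_{nq-2}\mathrm J=0$, all of $\mathrm J_{tq-1}Q_k$ comes from the skeleton $f_k\cup e_{k+1}\cup f_{k+1}$. Lemma 2.2 applies to this skeleton. ∎

## 3. The spoke grading in $C_p$-equivariant homotopy

For $p=3$, parts (1) and (3) below are proved in [HZ25, §3]. We recall the arguments, which apply to every odd prime.

**Proposition 3.1.**

1. There are maps $M:S^{-1}\to L_{-j}$, compatible with the collapse maps, such that $\pi^{C_p}_{i,j}$ is $\pi_c$ of the cofiber. In particular there is an exact sequence
$$\pi^{cl}_{c+1}\xrightarrow{M}\pi_cL_{-j}\to\pi_{i,j}^{C_p}\xrightarrow{\Phi}\pi_c^{cl}\xrightarrow{M}\pi_{c-1}L_{-j},$$
where $\Phi$ is the geometric fixed point map.
2. The map $M$ factors through the integral summand. For $j>0$ it has unit degree on $e_0$.
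3. For $c>0$, the map $\Phi$ is onto if $i\le pc$, and is split if $i<pc$.

*Proof.* (1) Smash $EC_{p+}\to S^0\to\widetilde{EC_p}$ with the dual of $S^{k\lambda}$ or of $S^{k\lambda}\wedge S^{\mathsf Y}$, and take fixed points. The Adams isomorphism identifies the first term with $L_{-j}$.

(2) The power map of $S^\lambda$ has degree one on fixed points, so $\Psi M=M$. On the non-integral summands, $\Psi-1$ is invertible. For the second claim, a $C_p$-map $S^0\to S^0$ of underlying degree zero has fixed point degree divisible by $p$. Hence $M\ne0$ in $\pi_{-1}L_{-1}=\mathbb Z/p$.

(3) The spheres of the nontrivial irreducible real representations are all $p$-locally equivalent to $S^\lambda$. So the norm gives a set-theoretic section $\pi_c^{cl}\to\pi^{C_p}_{pc,(p-1)c}$ of $\Phi$. It is additive modulo transfers. Transfers come from the bottom cell of $L_{-j}$, so they vanish when the weight is lowered. ∎

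## 4. The Atiyah–Hirzebruch spectral sequence

### 4.1. Input from the Adams–Novikov spectral sequence

Write $\mathrm{Ext}^s(N)=\mathrm{Ext}^s_{BP_*BP}(BP_*,N)$, and let $\mathrm d$ be the cobar differential. The coaction on $u$ is the universal strict isomorphism. So the coaction on $N_k$ has the form
$$e_m\mapsto U^me_m,\qquad U=1+Zy,$$
where $Z\in BP_*BP[[y]]$ has constant term a unit multiple of $t_1$. The congruence $[p](u)\equiv\sum^F_{n\ge1} v_nu^{p^n}$ shows that, in the cobar complex of $N_k/p$,
$$v_1=-v_2y^p+O(y^{2p}).\tag{4.1}$$
There we also have $Z^p\doteq t_1^p+O(y^p)$.

Let $\bar\beta_r=\mathrm d(v_2^r)/v_1$, a cocycle for $BP_*/p$. Its Bockstein is $\beta_r$, and $\bar\beta_r\equiv rv_2^{r-1}t_1^p$ modulo $v_1$. Let $\delta$ be the connecting map of
$$0\to N_k\xrightarrow{\eta}N_{k-1}\to N_{k-1}/p\to0 .$$
It commutes with the collapse maps, and its image is annihilated by $p$.

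**Lemma 4.1.** Let $1\le r\le p-1$. Then $\delta(v_2^re_{k-1})\doteq\bar\beta_re_k$. If $k\equiv0$, then $\delta(v_2^{r-1}t_1^pe_k)\doteq\beta_re_k$.

*Proof.* In $N_{k-1}$ we have $\eta(e_k)=pe_k=-v_1e_{k-1}$ and $\mathrm d(v_2^re_{k-1})=v_1\bar\beta_re_{k-1}$. This proves the first formula.

If $k\equiv0$, then $e_k$ is primitive in $N_{k-1}$. Let $b$ be an integral lift of $\bar\beta_r$. By (4.1), $be_k$ lifts $rv_2^{r-1}t_1^pe_k$. Finally $\mathrm d(be_k)=p\beta_re_k=\eta(\beta_re_k)$. ∎

**Lemma 4.2.**

1. For $s\ge 2p-1$, $\mathrm{Ext}^s(N_k)$ vanishes below stem $kq-1+|\alpha_1\beta_1^{p-1}|$. The part with $s\ge2p$ vanishes below stem $kq-1+|\beta_1^p|$, and in that stem it is spanned by $\beta_1^pe_k$.
2. If $k\not\equiv0,-1$ and $s\ge2p-1$, then $\mathrm{Ext}^s(N_k)$ vanishes in stems $(k+p^2)q-2$ and $(k+p^2)q-3$.

*Proof.* Filter $N_k$ with quotients $BP_*/p\{e_m\}$. Write $\overline\theta$ for a class with Bockstein $\theta$. By Theorem 2.1(3), the part of $\mathrm{Ext}(BP_*/p)$ with $s\ge2p-1$ and stem below $p^2q$ has basis
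$$\alpha_1\beta_1^{p-1},\quad\overline{\beta_1^p},\quad\beta_1^p,\quad\overline{\alpha_1\beta_1^p},\quad\alpha_1\beta_1^p .$$
This gives (1).

The $P^1$-attachments give $d_1(\theta e_m)\doteq m\alpha_1\theta e_{m-1}$. They also show that the coefficient of $e_{m-1}$ in $d_1(\overline\theta e_m)$ has Bockstein $\doteq(m-1)\alpha_1\theta$. The stems in (2) contain four classes:
$$\alpha_1\beta_1^{p-1}e_{k+p},\qquad \overline{\beta_1^p}e_{k+1},\qquad \overline{\alpha_1\beta_1^p}e_k,\qquad \beta_1^pe_{k+1}.$$
The first is hit by $\beta_1^{p-1}e_{k+p+1}$. The second hits the third. The fourth hits $\alpha_1\beta_1^pe_k$. ∎

**Proposition 4.3.** Let $h\in\frac1{p-1}\mathbb Z$.

1. If $\nu(h)=1$ and $1\le r\le p-2$, then $\beta_{r+1}\iota=0$ in $\pi_*P_{h-(r+1)p}$.
2. If $\nu(h)\ge2$ and $1\le r\le p-2$, then $\beta_r\iota\in\pi_*Q_{h-rp+1}$ lifts to an element of $\pi_*P_{h+r-p^2}$ annihilated by $p$.
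3. If $\nu(h)\ge2$, then $\beta_1^p\iota=0$ in $\pi_*P_{h+1-p^2}$.
4. If $\nu(h)\ge2$ and $2\le r\le p-1$, then $\beta_r\iota\in\pi_*P_{h-rp}$ lifts to an element of $\pi_*P_{h+r-p^2}$ annihilated by $p$.

*Proof.* (1) Put $k=h-(r+1)p$. Modulo $p$ we have $U^h=(1+Z^py^p)^{h/p}$, and $h/p$ is a unit. By (4.1), in $N_{k-1}/p$,
$$\mathrm d(v_1^re_h)=v_1^r(U^h-1)e_h\doteq v_2^rt_1^pe_k .$$
The error terms vanish because $e_{k-p}=0$. By Lemma 4.1, $\beta_{r+1}e_k=0$ in $\mathrm{Ext}^2(N_k)$. So $\beta_{r+1}\iota$ has filtration at least $2p$, and it vanishes by Lemma 4.2(1).

(2) Put $k=h+r-p^2$ and $m=h-rp+1$. Now $v_1^r(U^h-1)=O(y^{rp+p^2})$ on $N_{k-1}/p$, so $v_1^re_h$ is primitive there. The class $\delta(v_1^re_h)\in\mathrm{Ext}^1(N_k)$ lies in stem $(k+p^2)q-2$ and is annihilated by $p$. Since $k\equiv r$, Lemma 4.2(2) shows that it survives to a homotopy class $\xi$ with $p\xi=0$.

By (4.1) and Lemma 4.1, the image of $\xi$ in $\pi_*P_m$ is detected by a unit multiple of $\bar\beta_re_m$. This stem has no classes of higher filtration, by Lemma 4.2(1). Up to a unit, the image therefore comes from an element of $\pi_*(S/p)$ that projects to $\beta_r$ on the top cell. This proves (2).

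For (3) and (4), let $\widetilde N_k$ be the free $BP_*$-module on the $e_m$, $m\ge k$, with the same coaction. It maps onto $N_k$. Consider the rational cochain
$$\omega=\frac ph(U^h-1)e_h=\sum_{l\ge1}\frac pl\binom{h-1}{l-1}Z^ly^le_h ,$$
read as $p\log(U)e_0$ when $h=0$. It is a cocycle of stem $hq-2$. For $l<p^2$ the numerical coefficient is integral, and it is divisible by $p$ unless $p\mid l$. Since $p^2\mid h$, the binomial coefficient is a unit for $l=p$ and for $l=p^2$.

Thus $\omega$ defines a class in $\mathrm{Ext}^1(N_k)$ for every $k>h-p^2$, and
$$\omega\doteq\big(t_1^py^p+O(y^{2p})\big)e_h\pmod p. \tag{4.2}$$

(3) Put $k=h+1-p^2$. In $\widetilde N_{k-1}\otimes\mathbb Q$, the cocycle $\omega$ is an integral cochain plus a unit multiple of $p^{-1}t_1^{p^2}e_{k-1}$. So the connecting map of
$$0\to BP_*/p\{e_{k-1}\}\to N_{k-1}\to N_k\to0$$
takes $\omega$ to a unit multiple of $p^{-1}\mathrm d(t_1^{p^2})$. This class is nonzero in $\mathrm{Ext}^2(BP_*/p)$, since it maps to $\pm b_{1,1}$ in the cohomology of the Hopf algebra $\mathbb F_p[t_1,t_2,\dots]$.

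If $\omega$ were a permanent cycle, this class would be one too, by the geometric boundary theorem [Rav86, 2.3.4]. Having filtration two, it would detect a nonzero element of $\pi_{p^2q-2}(S/p)$. That group is zero by Theorem 2.1. Hence $\omega$ supports a differential. By Lemma 4.2(1), its target is a unit multiple of $\beta_1^pe_k$, and $\beta_1^p\iota=0$.

(4) Since $r\ge2$, Lemma 4.2(1) shows that $\omega$ survives to a class $\widehat\omega\in\pi_*P_{h+r-p^2}$. The product $\alpha_{r-1}\widehat\omega$ is annihilated by $p$. Put $m=h-rp$. From $\mathrm d(v_1^{r-1})=p\alpha_{r-1}$, (4.1), (4.2) and Lemma 4.1 we get
$$\alpha_{r-1}\omega\doteq\delta(v_1^{r-1}\omega)\doteq\delta(v_2^{r-1}t_1^pe_m)\doteq\beta_re_m\quad\text{in }\mathrm{Ext}^2(N_m).$$
This stem has no classes of higher filtration, so $\alpha_{r-1}\widehat\omega$ maps to a unit multiple of $\beta_r\iota$. ∎

### 4.2. The differentials

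From now on we replace $\mathrm C$ by its Postnikov truncation below $p^2q$. This does not change $\mathrm C_cL_{-j}$ for $i<p^2q$. All assertions about homotopy groups refer to this range.

Letting $k\to-\infty$ gives one spectral sequence with basis $\theta[e_m]$, $\theta[f_m]$ for $\theta\in\Theta$. The spectral sequence for a summand $X=P_k$ or $Q_k$ is its truncation. A class on a cell of $X$ survives if it is not hit and supports no differential with target on a cell of $X$.

We assign bidegrees $(s,t)$ by
$$\theta[e_m]:\ (s(\theta),\,w(\theta)+m),\qquad\theta[f_m]:\ (s(\theta)-1,\,w(\theta)+m).$$
The total degree is $tq-1-s$, and $1\le s\le2p$. So a differential changes the bidegree by $(1,0)$ or by $(1,0)\pm(q,1)$.

**Proposition 4.4.** Up to units, the nonzero differentials are the following, where $x\in\mathcal B$.

1. $x[e_m]\mapsto\alpha_1x[e_{m-1}]$ for $m\not\equiv0$, and $x[f_m]\mapsto\alpha_1x[f_{m-1}]$ for $m\not\equiv1$.
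2. $\alpha_1x[e_m]\mapsto\beta_1x[e_{m-p+1}]$ for $m\equiv-1$, and $\alpha_1x[f_m]\mapsto\beta_1x[f_{m-p+1}]$ for $m\equiv0$, whenever $|\beta_1x|<p^2q$.
3. $\beta_r[f_m]\mapsto\beta_{r+1}[e_{m-p-1}]$ for $1\le r\le p-2$ and $\nu(m-1+rp)=1$.

There is one proviso. For $k\equiv0$, the class $\beta_1^p[e_k]$ may be hit by $\beta_{p-1}[f_{k+1}]$ instead of $\alpha_1\beta_1^{p-1}[e_{k+p-1}]$. Exactly one of these two classes hits it, so the number of surviving classes in each degree of each truncation is the same in both cases.

*Proof.* There are no differentials of length less than $q$, because $p\Theta=0$ and $\pi_{q-2}^{cl}=0$. The $P^1$-attachments give (1).

What remains are the classes $\beta_1^p$ on all cells, together with the following classes, which we call *regular*. Here $x=\beta_1^a\beta_r\in\mathcal B$.

| class | $m \bmod p$ | $s$ | $t \bmod p$ |
|---|---|---|---|
| $x[e_m]$ | $0$ | $2a+2$ | $r-1$ |
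| $\alpha_1x[e_m]$ | $-1$ | $2a+3$ | $r-1$ |
| $x[f_m]$ | $1$ | $2a+1$ | $r$ |
| $\alpha_1x[f_m]$ | $0$ | $2a+2$ | $r$ |

Each bidegree contains at most one regular class on an $e$-cell and at most one on an $f$-cell. The classes $\beta_1^p$ support no differentials, since they have the largest stem. We examine the regular classes.

* Apply Lemma 2.3(1) to the subcomplex of $e$-cells and multiply by $x$. It follows that $\alpha_1x[e_m]$ supports no differential shorter than $(p-1)q$. It also follows that $\beta_1x[e_{m-p+1}]$ is hit by a differential of length at most $(p-1)q$, and so supports none.
* For $\beta_r[e_m]$, the only classes in the target degree are $\alpha_1\beta_r[e_{m-1}]$ and $\beta_1\beta_{r-1}[f_{m+1}]$. Neither can be reached by a differential longer than $q$.
* For $x[f_m]$, the possible targets are $\beta_1^a\beta_{r+1}[e_{m-p-1}]$ and, if $a=0$, the class $\beta_1^p[e_{m+r(p+1)-p^2}]$.
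* For $\alpha_1x[f_m]$, the possible targets are $\beta_1x[f_{m-p+1}]$ and $\alpha_1\beta_1^a\beta_{r+1}[e_{m-p-1}]$. A change of bidegree by $(1-q,-1)$ would require $x=\beta_1^{p-1}$ and a target with $s=1$ and $t\equiv0$. There is no such class.

So the only possible differential of length strictly between $q$ and $(p-1)q$ is the one in the proviso. The first item now gives (2) on the $e$-cells. On the $f$-cells, pass to the quotient formed by $f_{m-p+1},\dots,f_m$. The differential is nonzero there by Lemma 2.3(1) and (2), and naturality completes the proof of (2).

The remaining possible sources are the regular classes $\beta_r[f_m]$ with $r\le p-2$. Put $h=m-1+rp$. Such a class has degree $tq-2$ with $t=h+r\not\equiv0$, so $\mathrm J$-homology vanishes in its degree.

If $\nu(h)=1$, Proposition 4.3(1) therefore gives $\beta_{r+1}\iota=0$ already in $\mathrm C_*P_{m-p-1}$. This forces (3).

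If $\nu(h)\ge2$, the element in Proposition 4.3(2) comes from $\mathrm C_*P_{t-p^2}$. Its image in $\mathrm C_*Q_m$ is $\beta_r\iota$, because $\mathrm C_{tq-2}Q_m\to\pi_{tq-2}Q_m$ is injective by Lemma 2.6. Both possible targets of $\beta_r[f_m]$ lie on cells of $P_{t-p^2}$. Hence it is a permanent cycle. ∎

### 4.3. The boundary map

**Proposition 4.5.** Let $X=P_k$ or $Q_k$. The map $\partial$ vanishes except on the groups $\mathrm J_{tq-2}X$ with $t\equiv0$. On such a group, the leading terms of the nonzero elements of its image are exactly those of the following classes that lie on cells of $X$:
$$\beta_1[e_{t-p}],\qquad\text{and, if }\nu(t)\ge2,\quad\beta_1^p[e_{t+1-p^2}].$$

*Proof.* First consider $\mathrm J_{tq-1}X$. By Lemma 2.6 we may assume that $X=Q_k$ and $t\equiv0$. An element of the image of $\partial$ vanishes in $\mathrm C_*P_{k+1}$, again by Lemma 2.6. So it is a multiple of $\theta\iota$, where $|\theta|=(t-k)q-2$. Then $\theta=\beta_r$ or $\theta=\beta_1^p$.

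If $\theta=\beta_r$, then $k\equiv1-r\not\equiv1$. By Lemma 2.4(3), $\theta\iota$ is nonzero in homotopy, so it is not in the image of $\partial$. If $\theta=\beta_1^p$, then $k\equiv1$, and $\theta\iota=0$ in $\mathrm C_*Q_k$ by Proposition 4.4(2). Thus $\partial=0$ on $\mathrm J_{tq-1}X$.

The group $\mathrm J_{tq-2}X$ vanishes unless $t\equiv0$. Its elements lift along all collapse maps, by Proposition 2.5(2). So the leading terms in the image of $\partial$ are permanent cycles of the untruncated spectral sequence. In degree $tq-3$, the only candidates are the two displayed classes.

The first occurs by Lemma 2.4(2). If $\nu(t)\ge2$, the second occurs by Proposition 4.3(3). If $\nu(t)=1$, the source of $\partial$ has order at most $p$, so the second cannot also occur. ∎

Let $K(X)$ be the kernel of $\pi_*X\to\mathrm J_*X$. Thus $K(X)=\mathrm C_*X/\operatorname{im}\partial$.

**Corollary 4.6.** The image of $\pi_cL_{-j}\to\mathrm J_cL_{-j}$ is isomorphic to $V_{i,j}$, and the kernel has order $p^{\kappa_{i,j}}$.

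*Proof.* The first claim follows from Propositions 2.5 and 4.5. The correction $\epsilon$ in $V_{i,j}$ counts how many of the cells $e_{t-p}$ and $e_{t+1-p^2}$ are present.

For the second claim, let $\theta$ on the $d$-cell support a differential of length $\Lambda$. This class survives in $L_{-j}$ exactly when $d-\Lambda<-j\le d$, that is, when $0\le i-|\theta|<\Lambda$. Table 1 lists the classes that are neither targets in Proposition 4.4 nor removed by Proposition 4.5. For a class in the second or third row whose target has been truncated away, the inequality $i-|\theta|<\Lambda$ is automatic in our range. ∎

### 4.4. Extensions

**Proposition 4.7.** For $X=P_k$ or $Q_k$, no nonzero element of $K(X)$ is divisible by $p$ in $\pi_*X$.

*Proof.* Suppose that $z$ is such an element. Collapse cells from the bottom for as long as $z$ stays nonzero. The collapse maps are onto on the image of $\partial$, so we may assume that $z=\theta\iota$ with $\theta\in\Theta$. By Lemma 2.4(3) and Proposition 4.4(1), either $z$ is regular or $\theta=\beta_1^p$.

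*Case 1: $\mathrm J_*X$ is nonzero in the degree of $z$.* This degree is $tq-1$, or $tq-2$ with $t\equiv0$.

In degree $tq-2$, the candidates for $z$ are $\beta_r[f_k]$, $\alpha_1\beta_1^{p-1}[e_k]$ and $\beta_1^p[f_k]$. They have $t\equiv r$, $t\equiv -1$ and $t\equiv k-1$ respectively. The last is zero if $k\equiv1$. So $t\equiv0$ is impossible.

In degree $tq-1$, the regular class $\beta_1^{p-1}[e_k]$ is zero. This leaves $z=\alpha_1\beta_1^{p-1}[f_k]$ in $Q_k$, with $k\equiv0$. By Lemma 2.4(1), the attaching map to the cells $f_{k-p+1},\dots,f_{k-1}$ gives a map from $Q_k$ to a suspension of $Y'$. By Lemma 2.3, it takes $z$ to a generator of a group of order $p$. This is a contradiction.

*Case 2: $\mathrm J_*X$ vanishes in the degree of $z$.* We show that every other surviving class in this degree has a representative annihilated by $p$. Since $pz=0$, the whole group is then annihilated by $p$, which is a contradiction.

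The first two cells of $X$ form a Moore spectrum or a wedge of spheres, so classes on the second cell have such representatives. Surviving classes on higher cells are regular. Their bidegrees equal that of $z$ or differ from it by $\pm(q,1)$. By (2.1) and the table of regular classes, the possibilities are as follows, where $m=k+p^2-r(p+1)$.

| | $z$ | class on a higher cell |
|---|---|---|
| (a) | $\beta_1^a\beta_{r+1}[e_k]$ | $\alpha_1\beta_1^a\beta_r[f_{k+p}]$ |
| (b) | $\alpha_1\beta_1^a\beta_{r+1}[e_k]$ | $\beta_1^{a+1}\beta_r[f_{k+2}]$ |
| (c) | $\beta_{p-1}[f_k]$ | $\alpha_1\beta_1^{p-1}[e_{k+p-2}]$ |
| (d) | $\beta_1^p[f_k]$ | $\alpha_1\beta_1^{p-1}[e_{k+p-1}]$ |
| (e) | $\beta_1^p[f_k]$ | $\beta_r[f_m]$ |
| (f) | $\beta_1^p[e_k]$ | $\beta_r[e_m]$ |
| (g) | $\beta_1^p[e_k]$ | $\alpha_1\beta_r[f_{m-1}]$ |

In (a) and (b), the class does not survive, by Proposition 4.4(2). The same holds in (g) unless $r=p-1$, when the class lies on the second cell.

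In (c) and (d), the class is represented by $\beta_1^{p-1}$ times the element in Lemma 2.4(2). This product is annihilated by $p$.

In (e) with $r=p-1$, we have $k\equiv0$ and $m=k+1$. The first three cells of $Q_k$ then form the wedge of a sphere and a Moore spectrum, which supplies the representative. In (e) with $r\le p-2$, we have $m\ge k+p+2$. By Proposition 4.4(3), the class survives only if $\nu(m-1+rp)\ge2$. Proposition 4.3(2) then supplies a representative coming from $P_{k-1}$.

In (f), Propositions 4.4 and 4.5 show that the class contributes to $K(X)$ only if $r\ge2$ and $\nu(m+rp)\ge2$. Proposition 4.3(4) then supplies a representative in $P_k$. ∎

*Proof of Theorem 1.3.* By Proposition 4.7, $K(X)$ injects into $(\pi_*X)/p$. It is therefore an elementary abelian direct summand of $\pi_*X$. Apply Corollary 4.6. ∎

## 5. The Mahowald invariants

Let $X$ be the integral summand of $L_{-j}$. By Proposition 3.1(2), the homotopy of the other summands splits off $\pi^{C_p}_{i,j}$ unchanged. It remains to study the cofiber of $M:S^{-1}\to X$.

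### 5.1. The map $M$

**Lemma 5.1.** If $c=pq-2$ and $|\beta_1^p|\le i<p^2q$, then $\pi_cX=0$.

*Proof.* Here $V_{i,j}=0$. The classes in this degree have bidegree $(1,p)$ or $(2p-1,p+1)$. They are $\beta_r[f_m]$ with $m\equiv1-r$, then $\alpha_1\beta_1^{p-1}[e_m]$ with $m\equiv0$, and $\beta_1^p[f_m]$ with $m\equiv1$. The last two are hit. The first survives only for $i<|\beta_r|+q\le|\beta_1^p|$. ∎

**Proposition 5.2.** Suppose that $b-1+j<p^2q$, and consider $M:\pi_b^{cl}\to\pi_{b-1}X$.

1. For $b>0$, it is zero if $b-1+j<\mu(b)$. Otherwise it is injective, with image a subgroup of order $p$ in $K(X)$.
2. For $b=0$ and $j>0$, its image meets $K(X)$ trivially. Its cokernel is the sum of $K(X)_{-1}$ and the group $V$ of Theorem 1.2(3).

*Proof.* (1) By Proposition 3.1(3), $M=0$ unless $b-1+j\ge pb$. This forces $b<pq$. So we need only consider $b=rq-1$ with $1\le r\le p$, and $b=pq-2$. For $b=pq-1$, the target vanishes by Lemma 5.1.

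By definition, $M\theta\ne0$ exactly when $b-1+j$ is at least the stem of the Mahowald invariant of $\theta$. For $p\ge5$, the invariant of $\alpha_r$ contains $\beta_r$ [MR93, Sad92]. For $p=3$, the invariants of $\alpha_1$ and $\alpha_2$ are $\beta_1$ and $\alpha_1\beta_1^2$, up to units [Beh06, Proposition 12.1].

The invariant of $\beta_1$ is also known, and we can recover it as follows. In weight $j=(p-1)b$, where $b=pq-2$, the norm of $\beta_1$ restricts to $\beta_1^p\ne0$. On $\pi_bL_{-j}$, restriction is the attaching map to the next lower cell. It therefore factors through $\pi_bX$, which is zero by Lemma 5.1. So every lift of $\beta_1$ along $\Phi$ has nonzero restriction, and none comes from weight $j+1$.

These are the values of $\mu$. The images lie in $K(X)$, because $\mathrm J_{rq-2}X=0$ for $1\le r<p$ and $\beta_1\in\pi_*\mathrm C$.

(2) Write $X=P_k$ or $Q_k$, and put $n=-k$. In both cases $M$ comes from $\pi_{-1}P_k$. It factors through the first $n+1$ Moore spectra, so $p^{n+1}M=0$. By Proposition 3.1(2), it generates $\mathrm J_{-1}P_k=\mathbb Z/p^{n+1}$.

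The case $X=Q_k$ occurs exactly when $q\mid j$. Then $M$ maps to a unit multiple of the class $B$ in (2.3). This class generates a direct summand of order $p^{n+1}$, with quotient $\mathbb Z/p^{\nu(j)}$. In both cases the claim follows from the splitting in Theorem 1.3. ∎

### 5.2. The remaining extensions

**Proposition 5.3.** For $i<p^2q$, the map $\Phi:\pi^{C_p}_{i,j}\to\ker(M|_{\pi_c^{cl}})$ splits.

*Proof.* For $c\le0$ the target is free. For $c>0$ we may assume $i\ge pc$, by Proposition 3.1(3). Lemma 5.1 handles $c=pq-2$. There remains $c=tq-1$ with $1\le t\le p$, and we may assume $i\le\mu(c)$.

We claim that $K(X)_c=0$. The only candidates are $\beta_1^{p-1}[e_m]$ with $m\equiv t+1$, and $\alpha_1\beta_1^{p-1}[f_m]$ with $m\equiv t$.

* If $t\le p-2$, neither is present, since $i\le|\beta_{p-2}|<|\beta_1^{p-1}|$.
* If $t=p-1$, both are hit.
* If $t=p$, they survive only for $i<(p^2-1)q-1$, whereas $i\ge p^2q-p$.

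Hence $\pi_cX\cong\mathrm J_cX$. We also have $\pi_c^{cl}\cong\pi_c\mathrm J$ and $\pi_{c+1}^{cl}=\pi_{c+1}\mathrm J=0$. So it suffices to split the corresponding extension in $\mathrm J$-homology.

For $X=P_k$, use (2.2) with $m=0$. The cycle $(1,p^t/\tau_t)$ maps to a generator of $\pi_c\mathrm J=\mathbb Z_p/\tau_t$. Its $\tau_t$-multiple is a boundary, so it defines a splitting. For $X=Q_k$, push this splitting forward from $P_k$. ∎

*Proof of Theorem 1.2.* By Propositions 3.1 and 5.3,
$$\pi^{C_p}_{i,j}\cong\ker(M|_{\pi_c^{cl}})\oplus\big(\pi_cL_{-j}/M\pi^{cl}_{c+1}\big).$$
For $c>0$, Proposition 5.2(1) identifies the first summand with $F$. For $c=0$, it has finite index in $\mathbb Z_p$, so it is isomorphic to $F$. For $c<0$, it is zero. Theorem 1.3 and Proposition 5.2 identify the second summand with $V\oplus(\mathbb Z/p)^{\kappa_{i,j}-\chi}$. ∎

### 5.3. The underlying map

**Corollary 5.4.** Let $j$ be even. An element $\theta\in\Theta$ lies in the image of $\mathrm{Res}:\pi^{C_p}_{|\theta|,j}\to\pi^{cl}_{|\theta|}$ exactly in the following cases.

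1. $\theta\in\alpha_1\mathcal B$ and $j\not\equiv-2\pmod{2p}$; or $p=3$, $\theta=\alpha_1\beta_1^2$ and $j=16$.
2. $\theta\in\mathcal B$ and $j\equiv0\pmod{2p}$, except when $\theta=\beta_r$ with $r\ge2$ and $j\equiv-2rp\pmod{2p^2}$.
3. $\theta=\beta_1^p$, and either $j\equiv0\pmod{2p}$, or $j\equiv-q\pmod{2p^2}$, or $j=(p-1)(pq-2)$.

*Proof.* By the cofiber sequence defining $S^{\mathsf Y}$, the class $\theta$ is a restriction exactly when $\theta\iota\in\pi_*L_{-j-1}$ lies in the image of $M$. This class is zero exactly when no row of Table 1 applies to $\theta$ with $d=-j-1$.

If it is nonzero and lies in the image of $M$, then $\theta$ is a Mahowald invariant carried by an odd-dimensional cell. By Proposition 5.2 and its proof, this gives precisely the two isolated weights. ∎

## 6. Information away from $p$

The argument of [HZ25, §6] applies to every odd prime. After inverting $p$, the isotropy separation sequence splits. The spectrum $L_{-j}$ becomes $S^{-j}$ for even $j$, and becomes trivial for odd $j$. For the uncompleted groups this gives
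$$\pi_{i,j}^{C_p}[1/p]\cong\begin{cases}(\pi^{cl}_{i-j}\oplus\pi_i^{cl})[1/p]&j\text{ even},\\ \pi^{cl}_{i-j}[1/p]&j\text{ odd}.\end{cases}$$
The groups are finitely generated, so this and Theorem 1.2 determine them integrally.

## 7. Tables for $p=3$

For $p=3$ and $i\le35$, the number $\kappa_{i,j}$ is the number of rows of Table 2 satisfied by $i$ and $c=i-j$. The finite values of $\mu$ are $\mu(3)=10$, $\mu(7)=23$ and $\mu(10)=30$.

| class | condition on $c$ | range of $i$ |
|---|---|---|
| $\beta_1$ | $0,1,4,5 \bmod 6$ | 10–13 |
| $\beta_1$ | $8,14 \bmod 18$ | 10–26 |
| $\beta_1$ | $2 \bmod 18$ | 10–35 |
| $\alpha_1\beta_1$ | $1,2 \bmod 6$ | 13–20 |
| $\beta_1^2$ | $2,3,4,5 \bmod 6$ | 20–23 |
| $\alpha_1\beta_1^2$ | $0,5 \bmod 6$ | 23–30 |
| $\beta_2$ | $2,3,4,5 \bmod 6$ | 26–29 |
| $\beta_2$ | $0,1,6,12 \bmod 18$ | 26–35 |
| $\alpha_1\beta_2$ | $0,5 \bmod 6$ | 29–35 |
| $\beta_1^3$ | $0,1,2,3 \bmod 6$, but not $15 \bmod 18$ | 30–35 |

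*Table 2.*

For example, $\pi^{C_3}_{30,24}\cong(\mathbb Z/3)^3$ and $\pi^{C_3}_{35,36}\cong\mathbb Z/9\oplus\mathbb Z/3$. As a check, Theorem 1.3 reproduces the rows $j=14,15,16$ of the table of $\pi_{i-j}L_{-j}$ in [HZ25].
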